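\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\uD}{\underline{\Delta}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spec}{\operatorname{sp}}

\begin{document}
\title[The fractional porous medium equation on conic manifolds]
{A short proof of well-posedness for the fractional porous medium equation on conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Roidos and Shao on existence, uniqueness and maximal $L^q$-regularity for the fractional porous medium equation on a manifold with conical singularities. The linearized parabolic operator is Fredholm of index zero because its ingredients commute modulo compact operators, and it is injective because it commutes with time delays. This replaces both the freezing of coefficients and the non-commutative functional calculus, in all orders of smoothness at once. Sectoriality of the cone Laplacian is reduced to Green's formula.
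\end{abstract}
\maketitle

\section{Introduction}

Let $X_1\hookrightarrow X_0$ be densely embedded complex Banach spaces and let $q\in(1,\infty)$. An operator $L\in\cL(X_1,X_0)$ has \emph{maximal $L^q$-regularity} if, for all $T>0$ and $f\in L^q(0,T;X_0)$, the problem $v'+Lv=f$, $v(0)=0$, has exactly one solution in
$$
\E_T=W^{1,q}(0,T;X_0)\cap L^q(0,T;X_1).
$$
For quasilinear equations one needs this property for products $BL$, where $B$ is multiplication by a coefficient. The usual method freezes the coefficient on small balls and patches the local resolvents together, which is laborious when $L$ is non-local. We use the following result instead.

\begin{theorem}\label{T1}
Assume that $X_1\hookrightarrow X_0$ is compact and that $zL$ has maximal $L^q$-regularity whenever $\re z>0$. Let $B\in\cL(X_0)$ have spectrum in $\{\re z>0\}$. Assume that $B$ is a limit in $\cL(X_0)$ of operators $B_k$ that preserve $X_1$ and satisfy
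\begin{equation}\label{lower}
\|[L,B_k]u\|_{X_0}\le C_k\|u\|_{X_0}^{1/2}\|u\|_{X_1}^{1/2},\quad u\in X_1.
\end{equation}
Then $BL$ has maximal $L^q$-regularity.
\end{theorem}

No bound on the constants $C_k$ is required, so commutators need only be estimated for smooth coefficients.

Our purpose is to deduce the main theorem of Roidos and Shao \cite[Theorem 1.3]{RSh1}. Its setting is a \emph{conic manifold} $\B=(\cB,g)$. Here $\cB$ is a smooth compact manifold of dimension $n+1\ge2$ with possibly disconnected boundary, and $g=dx^2+x^2h$ on a collar $[0,1)\times\partial\cB$, for a metric $h$ on $\partial\cB$. Let $0=\lambda_0>\lambda_1>\dots$ be the eigenvalues of $\Delta_h$, and assume throughout that
\begin{equation}\label{weight}
\frac{n-3}{2}<\gamma<\min\Big\{\mu_1-1,\frac{n+1}{2}\Big\},\quad\text{where}\quad \mu_j=\sqrt{\Big(\frac{n-1}{2}\Big)^2-\lambda_j}.
\end{equation}
For $p\in(1,\infty)$ and $s,\beta\ge0$ put
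$$
X^s_\beta=\cH_p^{s+2\beta,\gamma+2\beta}(\B)+\C_\omega .
$$
The first summand is a Mellin-Sobolev space and the second is a finite dimensional space of functions that are constant near each tip, see Section 3. In particular $X_0^s=\cH_p^{s,\gamma}(\B)$. Let $\uD_s$ be the Laplacian of $g$ in $X_0^s$ with domain $X_1^s$.

\begin{theorem}\label{T2}
Let $p,q\in(1,\infty)$ and $s\ge0$. Then $-\uD_s$ is sectorial of every angle $\theta\in[0,\pi)$, so that $(-\uD_s)^\sigma$ is defined for $\sigma\in(0,1)$. If
$$
a\in\cH_p^{r,\delta}(\B)\oplus\C_\omega,\quad r>s+\frac{n+1}{p},\quad \delta>\frac{n+1}{2},\quad \re a>0\ \text{ on }\cB,
$$
then $a(-\uD_s)^\sigma:\cD((-\uD_s)^\sigma)\to X_0^s$ has maximal $L^q$-regularity.
\end{theorem}

For $m>0$ and $\sigma\in(0,1)$, the fractional porous medium equation is
\begin{equation}\label{FPME}
u'(t)+(-\Delta)^\sigma u^m(t)=0,\quad t\in(0,T),\qquad u(0)=u_0 .
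\end{equation}
See \cite{PQRV} for the Euclidean theory, \cite{RSh2} for global strong solutions on conic manifolds, and \cite{Sc} for a survey. Write $X^s_\tr=(X^s_\sigma,X^s_0)_{\frac1q,q}$ for the real interpolation space. The main theorem reads as follows.

\begin{theorem}\label{T3}
Let $m>0$, $\sigma\in(0,1)$, $p,q\in(1,\infty)$ and let $\gamma$ satisfy \eqref{weight}. Assume that
\begin{equation}\label{pq}
\frac{n+1}{p}+\frac{2\sigma}{q}<2\sigma\quad\text{and}\quad\gamma>\frac{n+1}{2}+\frac{2\sigma}{q}-2\sigma .
\end{equation}
Then, for all $s\ge0$, we have $X^s_\tr\hookrightarrow C(\cB)$ and
\begin{equation}\label{traceemb}
X^s_\beta\hookrightarrow X^s_\tr\hookrightarrow X^s_{\beta'}\quad\text{whenever}\quad 0\le\beta'<\sigma-\frac{\sigma}{q}<\beta .
\end{equation}
For every strictly positive $u_0\in X^0_\tr$ there is a $T>0$ such that \eqref{FPME} has a unique solution
\begin{equation}\label{reg1}
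u\in W^{1,q}(0,T;X_0^s)\cap L^q(0,T;X^s_\sigma)
\end{equation}
with $s=0$. This solution is strictly positive and satisfies
\begin{equation}\label{reg2}
u\in C^\infty((0,T);X^s_\sigma)\cap C([0,T];X^s_\tr)
\end{equation}
with $s=0$. If $u_0\in X^\nu_\tr$ for some $\nu\ge0$, then \eqref{reg1} and \eqref{reg2} hold with $s=\nu$ and the same $T$.
\end{theorem}

This contains all of \cite[Theorem 1.3]{RSh1}. The further conditions on $\sigma$, $q$ and $\gamma$ listed there follow from \eqref{weight} and \eqref{pq}. The data admitted there for higher regularity lie in $X_1^\nu\hookrightarrow X^\nu_\tr$. The other two theorems in the introduction of \cite{RSh1} are not needed for our proof, but we recover them in the Appendix.

In \cite{RSh1}, sectoriality of $-\uD_s$ is derived from the model cone operator, a glued parametrix, meromorphic Fredholm theory and a comparison with the Friedrichs extension. Maximal regularity is then proved twice. For $s=0$ the coefficient is frozen and the $R$-bounds of the resulting Neumann series are estimated. For $s>0$ the proof uses Pisier's property $(\alpha)$, an $R$-bounded $H^\infty$-calculus and the product theorem of \cite{HH}. The freezing method is developed further in \cite{RSh3}; see \cite{AG} for a pseudodifferential approach on domains and \cite{AO} for multiplicative perturbations in Hilbert spaces. Here Green's formula and Theorem \ref{T1} take the place of all these steps, and $R$-boundedness does not enter.

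We keep from \cite{RSh1} the substitution $w=u^m$, the use of the abstract results of \cite{CL,PS}, and the observation that $[(-\Delta)^\sigma,b]$ has lower order. The results on the cone Laplacian that we quote are the two in Theorem \ref{known}. Both predate \cite{RSh1} and are quoted there as well. Applying Gelfand theory modulo compact operators is a classical idea from the theory of singular integral operators, see \cite{Co}. A relative of our injectivity argument is the equality of the spectrum and the Fredholm spectrum of an evolution semigroup \cite{LT}.

Section 2 recalls abstract theory and proves Theorem \ref{T1}. Section 3 treats the function spaces. Theorems \ref{T2} and \ref{T3} are proved in Sections 4 and 5.

\section{Sectorial operators and maximal $L^q$-regularity}

Let $S_\theta=\{\lambda\ne0:|\arg\lambda|\le\theta\}$. A closed densely defined operator $A$ in $X_0$ is \emph{sectorial of angle $\theta$}, written $A\in\mathcal S(\theta)$, if $\lambda(A+\lambda)^{-1}$ exists and is uniformly bounded for $\lambda\in S_\theta$. We write $A\in\mathcal{BIP}(\phi)$ if $A$ is sectorial and invertible and $\|A^{it}\|\le Ce^{\phi|t|}$ for $t\in\mathbb R$.

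We use the following standard facts, see \cite[Sections I.2.9 and III.4.6]{Am} and \cite[Chapters 3 and 6]{Ha}. Let $A\in\mathcal S(\theta)$, $\sigma\in(0,1)$, $c>0$ and $\Lambda=A+c$. Then $A^\sigma\in\mathcal S(\pi-(\pi-\theta)\sigma)$, $\cD(A^\sigma)=\cD(\Lambda^\sigma)$, and $A^\sigma-\Lambda^\sigma$ is bounded on $X_0$. On the core $\cD(A)$ we have
\begin{equation}\label{bala}
\Lambda^\sigma u=\frac{\sin\pi\sigma}{\pi}\int_0^\infty t^{\sigma-1}\big(u-t(\Lambda+t)^{-1}u\big)\,dt,
\end{equation}
and likewise with $A$ in place of $\Lambda$. For $\beta\in[0,1]$ and $t\ge0$,
\begin{equation}\label{moment}
\|\Lambda^\beta(\Lambda+t)^{-1}\|\le C(1+t)^{\beta-1},\qquad \|\Lambda^{\sigma/2}u\|\le C\|u\|^{1/2}\|\Lambda^\sigma u\|^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{realint}
\cD(\Lambda^\beta)\hookrightarrow(\cD(\Lambda^\sigma),X_0)_{\frac1q,q}\hookrightarrow\cD(\Lambda^{\beta'}),\quad 0\le\beta'<\sigma-\frac\sigma q<\beta .
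\end{equation}
If $\Lambda\in\mathcal{BIP}(\phi)$, then $\cD(\Lambda^\sigma)$ is the complex interpolation space $[X_0,\cD(A)]_\sigma$.

Put $X_\tr=(X_1,X_0)_{\frac1q,q}$. Then $\E_T\hookrightarrow C([0,T];X_\tr)$, and $v\mapsto v(0)$ maps $\E_T$ onto $X_\tr$, see \cite[Section III.4.10]{Am}. An operator $L$ with maximal $L^q$-regularity is closed in $X_0$, as one sees by testing with $v(t)=tu$, and so $-L$ generates an analytic semigroup \cite{Do}. We need three well known theorems.

\begin{theorem}[{Dore and Venni \cite{DV}}]\label{DV}
If $X_0$ is UMD and $\Lambda\in\mathcal{BIP}(\phi)$ with $\phi<\pi/2$, then $\Lambda$ has maximal $L^q$-regularity. Hence so does every bounded perturbation of $\Lambda$.
\end{theorem}

\begin{theorem}[{Pr\"uss and Schnaubelt \cite{PSc}, Amann \cite{Am2}}]\label{nonaut}
Let $L(\cdot)$ belong to $C([0,T];\cL(X_1,X_0))$ and let each $L(t)$ have maximal $L^q$-regularity. Then for every $v_0\in X_\tr$ there is exactly one $v\in\E_T$ with $v'+L(t)v=0$ and $v(0)=v_0$.
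\end{theorem}

\begin{theorem}[{Cl\'ement and Li \cite[Theorem 2.1]{CL}, Pr\"uss and Simonett \cite[Theorems 5.1.1 and 5.2.1]{PS}}]\label{quasi}
Let $U\subset X_\tr$ be open, let $\mathcal A\in C^\infty(U;\cL(X_1,X_0))$, and let $\mathcal A(v)$ have maximal $L^q$-regularity for all $v\in U$. For $w_0\in U$ consider solutions $w\in\E_T\cap C([0,T];U)$ of
$$
w'+\mathcal A(w)w=0,\quad w(0)=w_0.
$$
A solution exists for some $T>0$. For each $T$ there is at most one, and it belongs to $C^\infty((0,T);X_1)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $T$ and let $\F=L^q(0,T;X_0)$ and ${}_0\E=\{v\in\E_T:v(0)=0\}$. Put
$$
S=(\partial_t+L)^{-1}\in\cL(\F,{}_0\E),\qquad M=LS\in\cL(\F).
$$
We have to show that
$$
G=(\partial_t+BL)S=I+(B-I)M
$$
is invertible on $\F$.

\emph{Step 1: $[M,B]$ is compact.} By the closed graph theorem $B_k$ is bounded on $X_1$, hence on ${}_0\E$, and it commutes with $\partial_t$. Therefore $B_kS-SB_k=S[L,B_k]S$, which gives
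$$
[M,B_k]=(I-M)[L,B_k]S .
$$
By \eqref{lower} and H\"older's inequality, $\|[L,B_k]v\|_\F\le C_k\|v\|_\F^{1/2}\|v\|_{\E_T}^{1/2}$. The embedding $\E_T\hookrightarrow\F$ is compact by the Aubin-Lions lemma. So $[L,B_k]S$ is compact on $\F$. Hence $[M,B_k]$ is compact, and so is its norm limit $[M,B]$.

\emph{Step 2: $G$ is Fredholm of index zero.} By Step 1, the classes of $B$ and $M$ commute in the Calkin algebra, the quotient of $\cL(\F)$ by the compact operators. For commuting elements of a Banach algebra, the spectrum of a product is contained in the product of the spectra \cite[Theorem 11.23]{Ru}. Passing to a quotient does not enlarge spectra. Thus the spectrum of the class of $G$ is contained in
$$
\{1+(z-1)\mu:\ z\in\spec(B),\ \mu\in\spec(M)\}.
$$
This set does not contain $0$, because $I+(z-1)M=(\partial_t+zL)S$ is invertible when $\re z>0$. So $G$ is Fredholm. The same argument applies to $I+\tau(B-I)$, $\tau\in[0,1]$, in place of $B$. Hence $I+\tau(B-I)M$ is a continuous path of Fredholm operators from $I$ to $G$, and the index of $G$ is zero.

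\emph{Step 3: $G$ is injective.} By Step 2, the kernel of $\partial_t+BL$ in ${}_0\E$ has finite dimension. Suppose that it contains some $v\ne0$. Extend $v$ by zero to negative times and let $t_0=\min\operatorname{supp}v<T$. The delayed functions $v(\cdot-\tau)$, $0\le\tau<T-t_0$, all lie in the kernel. Their supports begin at the distinct times $t_0+\tau$, so they are linearly independent. This is a contradiction.
\end{proof}

\section{Function spaces and the Laplacian on a conic manifold}

Fix a smooth cut-off function $\omega=\omega(x)$, supported in the collar and equal to $1$ near $\partial\cB$. The space $\C_\omega$ is spanned by the restrictions of $\omega$ to the components of the collar. In the coordinate $\tau=-\log x$, the Mellin-Sobolev space $\cH^{s,\gamma}_p=\cH_p^{s,\gamma}(\B)$ is defined, for any real $s$ and $\gamma$, by the norm
$$
\|e^{(\gamma-\frac{n+1}{2})\tau}\omega u\|_{H^s_p(\mathbb R\times\partial\cB)}+\|(1-\omega)u\|_{H^s_p(\cB)} .
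$$
These spaces are UMD and contain $C_c^\infty(\B^\circ)$ densely. They decrease in $s$ and in $\gamma$, and the embedding is compact when both indices differ. We also recall the following.

\begin{lemma}[{\cite[Lemmas 3.2 and 3.7, Corollary 3.3]{RS3}}]\label{basic}
We have $[\cH_p^{s,\gamma},\cH_p^{s+2,\gamma}]_{1/2}=\cH_p^{s+1,\gamma}$. If $r>\frac{n+1}{p}$, then every $u\in\cH_p^{r,\delta}$ is continuous on $\B^\circ$, and $|u|\le Cx^{\delta-\frac{n+1}{2}}\|u\|_{\cH_p^{r,\delta}}$ on the collar. If also $\delta>\frac{n+1}{2}$, then multiplication is continuous as a map $\cH_p^{r,\delta}\times\cH_p^{r,\delta}\to\cH_p^{r,\delta}$, and as a map $\cH_p^{r,\delta}\times\cH_p^{s,\gamma}\to\cH_p^{s,\gamma}$ for $0\le s<r-\frac{n+1}{p}$.
\end{lemma}

Let $\mathcal C=C_c^\infty(\B^\circ)\oplus\C_\omega$ be the algebra of smooth functions that are locally constant near $\partial\cB$. Its elements act boundedly on every $\cH_p^{s,\gamma}$ and every $X^s_\beta$. By Lemma \ref{basic},
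\begin{equation}\label{Y}
Y=\cH_p^{r,\delta}\oplus\C_\omega,\qquad r>\frac{n+1}{p},\quad\delta>\frac{n+1}{2},
\end{equation}
is a commutative unital Banach algebra in an equivalent norm. It embeds in $C(\cB)$ and contains $\mathcal C$ densely. Part (i) of the next lemma is known, see \cite[Lemma 6.2]{RS3}. Powers are taken with the principal branch.

\begin{lemma}\label{algebra}
Let $Y$ be as in \eqref{Y} and let $\eta\in\mathbb R$.
\begin{itemize}
\item[(i)] The spectrum of $a\in Y$ is $a(\cB)$. Hence $a\mapsto a^\eta$ is holomorphic from $\{a\in Y:\re a>0\}$ to $Y$.
\item[(ii)] For compact $K\subset\{\re z>0\}$ there is a $C$ such that $\|a^\eta\|_Y\le C\|a\|_Y$ for all $a\in Y$ with values in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\chi$ be a character of $Y$. If $b\in\mathcal C$ and $z\notin b(\cB)$, then $(z-b)^{-1}\in\mathcal C$. Hence $\chi(b)\in b(\cB)$. Letting $b\to a$ in $Y$, and thus uniformly, gives $\chi(a)\in a(\cB)$. Conversely, point evaluations are characters. The second assertion follows from the holomorphic functional calculus.

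(ii) Choose $k_0$ with $\omega=1$ for $\tau\ge k_0$. Let $Z=\cB\setminus\{\tau\ge k_0+1\}$ and $Z_k=\{k<\tau<k+2\}$. The localization principle for $H^r_p$ \cite[Section 2.4.7]{Tr} gives
\begin{equation}\label{loc}
\|v\|^p_{\cH_p^{r,\delta}}\simeq\|v\|^p_{H^r_p(Z)}+\sum_{k\ge k_0}e^{kp(\delta-\frac{n+1}{2})}\|v\|^p_{H^r_p(Z_k)} .
\end{equation}
On $Z$ and on $Z_k$ we have Moser's inequality \cite[Sections 5.3.4 and 5.5.1]{RuSi}: if $F:\C\to\C$ is smooth in the real sense and $F(0)=0$, then $\|F(v)\|_{H^r_p}\le C\|v\|_{H^r_p}$. The constant depends on $v$ and $F$ only through bounds for $\|v\|_\infty$ and for finitely many derivatives of $F$. It does not depend on $k$, as the $Z_k$ are translates of each other.

Take $f\in C_c^\infty(\{\re z>0\})$ with $f(z)=z^\eta$ on $K$, and let $c_j\in K$ be the value of $a$ on the $j$-th boundary component. The $\C_\omega$-part of $a^\eta$ has coefficients $f(c_j)$, and $|f(c_j)|\le C|c_j|$. Let $v$ and $\tilde v$ be the $\cH_p^{r,\delta}$-parts of $a$ and $a^\eta$. On the $j$-th component of $Z_k$ we have $\tilde v=f(c_j+v)-f(c_j)$, so $\|\tilde v\|_{H^r_p(Z_k)}\le C\|v\|_{H^r_p(Z_k)}$. On $Z$ we have $\|f(a)\|_{H^r_p(Z)}\le C\|a\|_{H^r_p(Z)}$. Summing in \eqref{loc} proves the claim.
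\end{proof}

\begin{theorem}\label{known}
Let $p\in(1,\infty)$, $s\ge0$ and let $\gamma$ satisfy \eqref{weight}.
\begin{itemize}
\item[(i)] {\rm(\cite[Theorem 4.2]{RS2}, see also \cite[Theorem 6.7]{SS})} For all $\theta\in[0,\pi)$ and $\phi>0$ there is a $c>0$ with $c-\uD_s\in\mathcal S(\theta)\cap\mathcal{BIP}(\phi)$.
\item[(ii)] {\rm(\cite[Lemma 4.5]{LR})} For such $c$ we have $\cD((c-\uD_s)^\beta)=X^s_\beta$ whenever $\beta\in(0,1)$ and $\gamma+2\beta-1\ne\pm\mu_j$ for all $j$.
\end{itemize}
\end{theorem}

\section{Fractional powers of the cone Laplacian}

In this section $A=-\uD_s$. Since $X_1^s\hookrightarrow X_0^s$ is compact, Theorem \ref{known}(i) shows that $A$ has compact resolvent.

\begin{lemma}\label{sect}
$A\in\mathcal S(\theta)$ for every $\theta\in[0,\pi)$.
\end{lemma}

\begin{proof}
Let $r\ge s$. If $u\in X_1^s$ and $u,Au\in X_0^r$, then $u\in X_1^r$, because for large $c$ the operator $c-\Delta$ maps $X_1^r$ onto $X_0^r$ and is injective on $X_1^s$. As $X_1^r\subset X_0^{r+2}$, induction shows that every generalized eigenfunction $u$ of $A$ lies in $X_1^r$ for all $r$. By Lemma \ref{basic}, $u$ is bounded and $|\nabla u|_g\le Cx^{\varepsilon-1}$ near $\partial\cB$, where $\varepsilon=\gamma-\frac{n-3}{2}>0$.

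Apply Green's formula to two such functions $u,v$ on $\cB\setminus\{x<\rho\}$. The boundary term is $O(\rho^{n+\varepsilon-1})$, which tends to zero with $\rho$. Hence
$$
\int_\B(Av)\bar u\,d\mu_g=\int_\B\langle\nabla v,\nabla\bar u\rangle_g\,d\mu_g .
$$
Taking $v=u$ shows that all eigenvalues lie in $[0,\infty)$, and that $\nabla u=0$ if $Au=0$. If $A^2v=0$, taking $u=Av$ therefore gives $\int_\B|Av|^2d\mu_g=0$. So $\ker A^2=\ker A$, and the resolvent has at most a simple pole at $0$. Thus $\lambda(A+\lambda)^{-1}$ is bounded on bounded subsets of $S_\theta$. For large $\lambda\in S_\theta$ it is bounded by Theorem \ref{known}(i), applied with a larger angle.
\end{proof}

Thus $L=A^\sigma$ is defined. For $t>0$ the resolvent $(t-\uD_s)^{-1}$ is the restriction of $(t-\uD_0)^{-1}$. By \eqref{bala}, $(-\uD_s)^\sigma$ is then a restriction of $(-\uD_0)^\sigma$, so we write $L$ for all $s$. The same formula shows that $L$ commutes with complex conjugation.

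The next lemma is the smooth case of the commutator estimate \cite[Lemma 6.1]{RSh1}, and it rests on the same integral formula.

\begin{lemma}\label{comm}
Every $b\in\mathcal C$ preserves $\cD(L)$ and satisfies
$$
\|[L,b]u\|_{X_0^s}\le C_b\|u\|_{X_0^s}^{1/2}\|u\|_{\cD(L)}^{1/2},\quad u\in\cD(L).
$$
\end{lemma}

\begin{proof}
Let $\Lambda=A+c$ be as in Theorem \ref{known}(i). By interpolation, $b$ is bounded on $\cD(L)=[X_0^s,X_1^s]_\sigma$. So we may assume that $u\in X_1^s$. The operator $[\Lambda,b]=-2\langle\nabla b,\nabla\cdot\rangle_g-(\Delta b)$ has first order and coefficients with compact support in $\B^\circ$. Since
$$
\cD(\Lambda^{1/2})=[X_0^s,X_1^s]_{1/2}\hookrightarrow[\cH_p^{s,\gamma},\cH_p^{s+2,\gamma}]_{1/2}=\cH_p^{s+1,\gamma},
$$
the operator $P=[\Lambda,b]\Lambda^{-1/2}$ is bounded on $X_0^s$. By \eqref{bala},
$$
[\Lambda^\sigma,b]u=\frac{\sin\pi\sigma}{\pi}\int_0^\infty t^\sigma(\Lambda+t)^{-1}P\,\Lambda^{\frac{1-\sigma}{2}}(\Lambda+t)^{-1}\Lambda^{\frac\sigma2}u\,dt .
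$$
By \eqref{moment}, the integrand has norm at most $C(1+t)^{\frac{\sigma-3}{2}}\|\Lambda^{\sigma/2}u\|_{X_0^s}$, which is integrable as $\sigma<1$. The claim follows from the second inequality in \eqref{moment} and the boundedness of $L-\Lambda^\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion is Lemma \ref{sect}. For the second we apply Theorem \ref{T1} to the couple $\cD(L)=[X_0^s,X_1^s]_\sigma\hookrightarrow X_0^s$. This embedding is compact because $X_1^s\hookrightarrow X_0^s$ is.

Given $\re z>0$, choose $\Lambda=A+c\in\mathcal S(\pi/2)\cap\mathcal{BIP}(\phi)$ with $\phi<\frac\pi2-|\arg z|$. Then $z\Lambda^\sigma\in\mathcal{BIP}(|\arg z|+\sigma\phi)$. By Theorem \ref{DV}, its bounded perturbation $zL$ has maximal $L^q$-regularity.

The algebra $Y=\cH_p^{r,\delta}\oplus\C_\omega$ acts continuously on $X_0^s$ by Lemma \ref{basic}. By Lemma \ref{algebra}(i), multiplication by $a$ therefore has spectrum in $a(\cB)\subset\{\re z>0\}$. It is a norm limit of multiplications by elements of $\mathcal C$, and these satisfy \eqref{lower} by Lemma \ref{comm}.
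\end{proof}

\section{The fractional porous medium equation}

Assume \eqref{pq}. It allows us to fix $\alpha<\sigma-\sigma/q$ with
$$
2\alpha>\frac{n+1}{p}\quad\text{and}\quad\gamma+2\alpha>\frac{n+1}{2}.
$$
For $\beta\in[\alpha,1)$ we have $\mu_0<\gamma+2\beta-1<\mu_1$, so Theorem \ref{known}(ii) applies. It gives $\cD(L)=X^s_\sigma$ and, together with \eqref{realint}, the embeddings \eqref{traceemb}. Both $X^s_\alpha$ and $X^s_\sigma$ are algebras of the form \eqref{Y}, and $X^s_\alpha$ acts continuously on $X_0^s$. Writing $\E^s_T$ for the space in \eqref{reg1}, we have
\begin{equation}\label{cont}
\E^s_T\hookrightarrow C([0,T];X^s_\tr),\qquad X^s_\tr\hookrightarrow X^s_\alpha\hookrightarrow C(\cB).
\end{equation}

\begin{lemma}\label{power}
If $v\in\E^s_T$, $\re v>0$ on $[0,T]\times\cB$ and $\eta\in\mathbb R$, then $v^\eta\in\E_T^s$ and $(v^\eta)'=\eta v^{\eta-1}v'$.
\end{lemma}

\begin{proof}
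By \eqref{cont}, $v$ takes values in a compact subset of $\{\re z>0\}$. So $v^\eta\in L^q(0,T;X^s_\sigma)$ by Lemma \ref{algebra} with $Y=X^s_\sigma$. Reflecting and mollifying in time gives $v_k\in C^1([0,T];X^s_\alpha)$ that converge to $v$ in $C([0,T];X_\alpha^s)\cap W^{1,q}(0,T;X_0^s)$. For large $k$, Lemma \ref{algebra}(i) with $Y=X_\alpha^s$ gives $(v_k^\eta)'=\eta v_k^{\eta-1}v_k'$. As $k\to\infty$, we have $v_k^\eta\to v^\eta$ in $C([0,T];X^s_\alpha)$, and the right hand side tends to $\eta v^{\eta-1}v'$ in $L^q(0,T;X_0^s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The embeddings were shown above. Let $U^s$ be the open set of those $w\in X^s_\tr$ whose values are non-zero and satisfy $|\arg w|<\frac\pi2\min\{1,m\}$. For such $w$, both $w^{1/m}$ and $w^{1-1/m}$ have positive real part. Put $\mathcal A(w)=mw^{1-1/m}L$ and consider
\begin{equation}\label{weq}
w'+\mathcal A(w)w=0,\qquad w(0)=w_0:=u_0^m .
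\end{equation}
By Lemma \ref{algebra}(i) with $Y=X^s_\alpha$, we have $\mathcal A\in C^\infty(U^s;\cL(X^s_\sigma,X^s_0))$. By Theorem \ref{T2}, each $\mathcal A(w)$ has maximal $L^q$-regularity. So Theorem \ref{quasi} applies for every $s\ge0$.

If $u_0\in X^s_\tr$, then $w_0\in U^s$. Indeed, $u_0=v(0)$ for some $v\in\E^s_1$, and $\re v>0$ on a short interval $[0,T']$ by \eqref{cont}. Lemma \ref{power} gives $v^m\in\E^s_{T'}$, and hence $w_0=v^m(0)\in X^s_\tr$.

\emph{Existence.} Theorem \ref{quasi} yields a $T>0$ and a solution $w\in\E^0_T\cap C([0,T];U^0)$ of \eqref{weq}. Since $\bar w$ is also a solution, $w$ is real and therefore strictly positive. By Lemma \ref{power}, $u=w^{1/m}$ belongs to $\E_T^0$ and satisfies $u'=-Lw=-Lu^m$.

\emph{Uniqueness.} Let $\tilde u\in\E^0_T$ be another solution of \eqref{FPME}, and let $t_0$ be maximal with $\tilde u=u$ on $[0,t_0]$. Suppose that $t_0<T$. By \eqref{cont} there is a $t_1>t_0$ such that $\tilde u\ne0$ and $|\arg\tilde u|<\frac\pi2\min\{1,1/m\}$ on $[0,t_1]\times\cB$. By Lemma \ref{power}, $\tilde u^m$ is a solution of \eqref{weq} in $\E^0_{t_1}\cap C([0,t_1];U^0)$. So $\tilde u^m=w$ and $\tilde u=u$ on $[0,t_1]$, a contradiction.

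\emph{Regularity.} Let $u_0\in X^\nu_\tr$ with $\nu\ge0$, so that $w_0\in U^\nu$. Fix $0<\kappa<2\alpha-\frac{n+1}{p}$. Suppose that $w\in\E^r_T$ for some $r\in[0,\nu)$, and let $r'=\min\{r+\kappa,\nu\}$. The coefficient $a=mw^{1-1/m}$ belongs to $C([0,T];X^r_\alpha)$, and $r+2\alpha>r'+\frac{n+1}{p}$. By Lemma \ref{basic} and Theorem \ref{T2}, the family $a(t)L$ satisfies the hypotheses of Theorem \ref{nonaut} on $X_0^{r'}$, and also on $X_0^0$. Hence the linear problem
$$
v'+a(t)Lv=0,\qquad v(0)=w_0,
$$
has a solution in $\E_T^{r'}$. By uniqueness in $\E^0_T$, this solution is $w$. After finitely many steps we obtain $w\in\E^\nu_T$.

Now Theorem \ref{quasi} with $s=\nu$ gives $w\in C^\infty((0,T);X^\nu_\sigma)$. For $u=w^{1/m}$, Lemma \ref{power} gives \eqref{reg1} with $s=\nu$. Finally, \eqref{cont} and Lemma \ref{algebra}(i) with $Y=X^\nu_\sigma$ give \eqref{reg2} with $s=\nu$.
\end{proof}

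\section{Appendix}

For completeness we prove the remaining assertions of \cite[Theorems 1.1 and 1.2]{RSh1}. Nothing above depends on them. Write $A\in\mathcal R(\theta)$ if $A\in\mathcal S(\theta)$ and $\{\lambda(A+\lambda)^{-1}:\lambda\in S_\theta\}$ is $R$-bounded. We use the basic properties of $R$-bounds in \cite[Section 2]{KW}. As in \cite{RSh1}, the proof starts from Kato's resolvent formula; for the case $c_0=0$ see also \cite[Section 3]{KKW}.

\begin{proposition}\label{Rsec}
Let $A\in\mathcal S(\theta)$ and $A+c_0\in\mathcal R(\theta)$ for some $c_0\ge0$. Let $\sigma\in(0,1)$ and $\psi=\pi-(\pi-\theta)\sigma$. Then $A^\sigma+c\in\mathcal R(\psi)$ for all large $c$, and for $c=0$ if $c_0=0$.
\end{proposition}

\begin{proof}
By a Neumann series, $\Lambda=A+c_0\in\mathcal R(\theta')$ for some $\theta'>\theta$. For $|\arg\lambda|<\pi(1-\sigma)$, Kato's formula \cite{Ka} reads
$$
\lambda(\Lambda^\sigma+\lambda)^{-1}=\int_0^\infty k(\lambda t^{-\sigma})\,t(\Lambda+t)^{-1}\frac{dt}{t},\qquad k(z)=\frac{\pi^{-1}z\sin\pi\sigma}{(1+ze^{i\pi\sigma})(1+ze^{-i\pi\sigma})} .
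$$
The $L^1(dt/t)$-norm of the scalar kernel is bounded on closed subsectors, so the left hand side is $R$-bounded there. Applying this to $e^{-i\beta}\Lambda$, $|\beta|\le\theta'$, shows that $\lambda(\Lambda^\sigma+\lambda)^{-1}$ is $R$-bounded on closed subsectors of $|\arg\lambda-\sigma\beta|<\pi(1-\sigma)$. Finitely many of these cover $S_\psi$. Hence $\Lambda^\sigma\in\mathcal R(\psi)$, which settles the case $c_0=0$.

In general, $D=A^\sigma-\Lambda^\sigma$ is bounded. Put $Q_\lambda=(\Lambda^\sigma+c+\lambda)^{-1}$ for $c>0$ and $\lambda\in S_\psi$. We have $c+\lambda\in S_\psi$ and $|c+\lambda|\ge\varepsilon\max\{c,|\lambda|\}$, with $\varepsilon>0$ depending only on $\psi$. By the contraction principle, $\{\lambda Q_\lambda\}$ is $R$-bounded and $\{DQ_\lambda\}$ has $R$-bound $O(1/c)$. So $\lambda(A^\sigma+c+\lambda)^{-1}=\lambda Q_\lambda\sum_{j\ge0}(-DQ_\lambda)^j$ is $R$-bounded for large $c$.
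\end{proof}

In a UMD space, $\mathcal{BIP}(\phi)\subset\mathcal R(\theta)$ for $\theta<\pi-\phi$, see \cite[Theorem 4]{CP}. By Theorem \ref{known}(i) and Lemma \ref{sect}, Proposition \ref{Rsec} therefore applies to $-\uD_s$ for every $\theta<\pi$. Theorem \ref{known}(ii) gives $\cD((-\uD_s)^\sigma)=X^s_\sigma$ when $\gamma+2\sigma-1\ne\pm\mu_j$ for all $j$. This excludes only finitely many $\sigma$. Comparison with neighbouring exponents then gives $X^s_\beta\hookrightarrow\cD((-\uD_s)^\sigma)\hookrightarrow X^s_{\beta'}$ for all $\sigma\in(0,1)$ and $0\le\beta'<\sigma<\beta$. Together with Lemma \ref{sect}, this is \cite[Theorem 1.2]{RSh1}.

\end{document}
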